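\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mcI}{{\mathcal I}}
\newcommand{\mcA}{{\mathcal A}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}

\title[Dehn twists and Malestein's criterion]{Dehn twists and Malestein's criterion for pseudo-Anosov homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent Let $S$ be a compact oriented surface of genus $g\geq 2$ whose boundary is a single circle. Let $\Mod(S)$ be its mapping class group, in which homeomorphisms and isotopies restrict to the identity on $\partial S$. How much of the action of a mapping class on the fundamental group must one know in order to be sure that it is pseudo-Anosov? Malestein \cite{Ma} showed that the action on one nilpotent quotient can be enough, even when the action on homology is trivial. In this paper we give a short proof of his theorem.

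Fix a basepoint $*\in\partial S$, and put $\Gamma:=\pi_1(S,*)$ and $H:=H_1(S,\Z)$. The lower central series is indexed by
$$\Gamma_1=\Gamma,\qquad \Gamma_{m+1}=[\Gamma,\Gamma_m].$$
For $k\geq1$, let $\mcI_k$ consist of the mapping classes that act trivially on $\Gamma/\Gamma_{k+1}$. From the action of $f\in\mcI_k$ on the next quotient $\Gamma/\Gamma_{k+2}$, Malestein builds an endomorphism $\Psi_k(f)$ of $H$, whose definition we recall in Section \ref{section:johnson}. We write $\chi(\Psi_k(f))\in\Z[t]$ for its characteristic polynomial.

\begin{theorem}[Malestein's criterion]\label{theorem:criterion}
An element $f\in\mcI_k$ is pseudo-Anosov whenever $\chi(\Psi_k(f))$ is irreducible over $\Z$.
\end{theorem}

\noindent This is a special case of the main theorem of \cite{Ma}, which is the statement we prove. Call a factor of $\chi(\Psi_k(f))$ \emph{nontrivial} if its degree is neither $0$ nor $2g$.

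\begin{theorem}[Malestein]\label{theorem:main}
Let $k\geq 1$ and $f\in\mcI_k$. Suppose that no nontrivial factor of $\chi(\Psi_k(f))$ in $\Z[t]$ is linear or of even degree. Then $f$ is pseudo-Anosov.
\end{theorem}

\noindent All members of a coset of $\mcI_{k+1}$ act in the same way on $\Gamma/\Gamma_{k+2}$, so we also recover the following.

\begin{corollary}[Malestein]
Under the hypothesis of Theorem \ref{theorem:main}, every element of $f\mcI_{k+1}$ is pseudo-Anosov.
\end{corollary}

The model for these results is the criterion of Casson--Bleiler \cite[Lemma 5.1]{CB}, which uses the action on $H$ and so says nothing about $\mcI_k$. For the Torelli group of a closed surface, Malestein--Souto \cite{MS} give a different criterion using double covers.

The only earlier proof of Theorem \ref{theorem:main} that we know is the original one. It shows that if $f$ fixes a curve, then $\Psi_k(f)$ preserves the homology carried by the complementary component containing $*$. We keep this plan, and also Malestein's observation that the fundamental group of that component is $f$-invariant. The bulk of his proof consists of determining, for each of the two types of curve, the graded Lie algebra which this subgroup inherits from $\Gamma$. We replace all of that by a single observation: \emph{a Dehn twist that fixes $x$, $f(x)$ and $f^2(x)$ in $\Gamma$ also fixes the image under $\Psi_k(f)$ of the homology class of $x$.}

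\medskip
\noindent\textbf{Remark:} Two of our steps have precedents outside \cite{Ma}. Church notes in the introduction to \cite{Ch} that the Johnson image of a mapping class fixing a nonseparating curve is invariant under the corresponding transvection, because the mapping class commutes with the twist. Our twists need not commute with $f$ or its powers, and this is what lets us treat separating curves at the same time. Also, we avoid the purity of the Torelli group by passing to a power of $f$, a standard device which is used for the same purpose in \cite[Section 6]{MS}.
\medskip

The paper is arranged as follows. Section \ref{section:basic} states the classical facts we need about the group ring of $\Gamma$. Section \ref{section:johnson} defines $\Psi_k$ and expresses it in the group ring. Theorem \ref{theorem:main} is proved in Section \ref{section:proof}, and Section \ref{section:comparison} compares the proof with the original.

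\section{Basic facts about the augmentation ideal}\label{section:basic}

\noindent Let $J\subset\Z\Gamma$ be the augmentation ideal, which is additively spanned by the elements $x-1$ with $x\in\Gamma$. Write $[x]\in H$ for the homology class of $x$, and let $\mcA:=\bigoplus_{m\geq0}H^{\otimes m}$ be the tensor algebra. Since $\Gamma$ is free, we have the following classical theorem (see \cite{F} and \cite[Chapter 5]{MKS}).

\begin{theorem}[Magnus, Witt, Fox]\label{theorem:magnus}
The formula
$$[x_1]\otimes\dots\otimes[x_m]\ \longmapsto\ (x_1-1)\cdots(x_m-1)$$
defines an isomorphism of graded rings $\mcA\cong\bigoplus_{m\geq 0} J^m/J^{m+1}$. If $y\in\Gamma_m$, then $y-1\in J^m$, and $y\mapsto y-1$ induces the standard embedding of the Lie algebra $\bigoplus_m\Gamma_m/\Gamma_{m+1}$ in $\mcA$.
\end{theorem}

We identify $J^m/J^{m+1}$ with $H^{\otimes m}$ from now on. The group $\Mod(S)$ acts on $\Z\Gamma$ by ring automorphisms preserving $J$. By the displayed formula, the induced action on $J^m/J^{m+1}$ is the diagonal action on $H^{\otimes m}$. In particular, each $\mcI_k$ acts trivially on $\mcA$.

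\section{The Johnson homomorphisms and the invariant $\Psi_k$}\label{section:johnson}

\noindent Let $f\in\mcI_k$. Its image under the Johnson homomorphism is the derivation $\tau_f$ of $\mcA$ given on $H$ by
$$\tau_f[x]=\text{the class of $f(x)x^{-1}$ in }\Gamma_{k+1}/\Gamma_{k+2}\subset H^{\otimes(k+1)}.$$
This construction is due to Johnson and Morita; see \cite{J,Mo}. The next lemma is standard. We include the proof, which also shows that $\tau_f$ is well defined.

\begin{lemma}\label{lemma:tau}
The operator $\Delta:=f-1$ on $\Z\Gamma$ maps $J^m$ into $J^{m+k}$, and the induced map $H^{\otimes m}\to H^{\otimes(m+k)}$ is $\tau_f$. Moreover, $\tau_{f^n}=n\tau_f$ for all $n\geq1$.
\end{lemma}

\begin{proof}
For $x\in\Gamma$, put $y:=f(x)x^{-1}\in\Gamma_{k+1}$. Then $\Delta(x-1)=(y-1)x$ lies in $J^{k+1}$ and is congruent to $y-1$ modulo $J^{k+2}$. The identity
$$\Delta(uv)=\Delta(u)f(v)+u\Delta(v)$$
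now gives $\Delta(J^m)\subseteq J^{m+k}$ by induction. Since $f$ acts trivially on $\mcA$, the same identity shows that $\Delta$ induces a derivation of $\mcA$. We have just seen that this derivation sends $[x]$ to the class of $y$, so it is $\tau_f$. For the last assertion, write $f^n-1=(1+f+\dots+f^{n-1})\Delta$ and use again that $f$ acts trivially on $\mcA$.
\end{proof}

Let $\langle\ ,\ \rangle$ be the algebraic intersection form on $H$. For even $d$, the contraction $\Phi_d:H^{\otimes(d+1)}\to H$ is defined by
$$v_1\otimes\dots\otimes v_{d+1}\ \longmapsto\ \langle v_1,v_2\rangle\cdots\langle v_{d-1},v_d\rangle\,v_{d+1}.$$
It commutes with $\Mod(S)$ because mapping classes preserve the form. Put $r:=1$ if $k$ is even and $r:=2$ if $k$ is odd. Malestein's invariant is
$$\Psi_k(f):=\Phi_{rk}\circ(\tau_f^{\,r}|_H)\in\End(H).$$
Lemma \ref{lemma:tau} gives at once
\begin{equation}\label{eq:power}
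\Psi_k(f^n)=n^r\,\Psi_k(f)
\end{equation}
and, for every $x\in\Gamma$,
\begin{equation}\label{eq:formula}
\Psi_k(f)[x]=\left\{\begin{array}{ll}
\Phi_k\bigl(f(x)-x\bigr)&\text{$k$ even,}\\[3pt]
\Phi_{2k}\bigl(f^2(x)-2f(x)+x\bigr)&\text{$k$ odd.}
\end{array}\right.
\end{equation}
Here the argument of $\Phi_{rk}$ is the element $\Delta^r(x-1)$ of $J^{rk+1}$, taken modulo $J^{rk+2}$.

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\noindent A \emph{curve} is a simple closed curve in the interior of $S$. It is \emph{essential} if it is homotopic neither to a point nor to $\partial S$. We use two standard facts.

\begin{itemize}
\item[(a)] (Nielsen--Thurston; see \cite{T} and \cite[Chapter 13]{FM}.) Up to an isotopy that may move $\partial S$, every mapping class is periodic, reducible or pseudo-Anosov. In the first two cases, some positive power fixes the isotopy class of an essential curve.
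\item[(b)] (See \cite[Proposition 6.3]{FM}.) The Dehn twist $T_c$ about a curve $c$ acts on $H$ by $v\mapsto v\pm\langle[c],v\rangle[c]$.
\end{itemize}

\begin{lemma}\label{lemma:twist}
Let $f\in\mcI_k$ and $x\in\Gamma$, and let $c$ be a nonseparating curve. If $x$, $f(x)$ and $f^2(x)$ are represented by based loops disjoint from $c$, then $\langle[c],\Psi_k(f)[x]\rangle=0$.
\end{lemma}

\begin{proof}
The twist $T_c$ can be supported in an annulus missing the three loops, so it fixes $x$, $f(x)$ and $f^2(x)$. Hence it fixes the argument of $\Phi_{rk}$ in (\ref{eq:formula}). Since $\Phi_{rk}$ commutes with $T_c$, the twist fixes $\Psi_k(f)[x]$. As $[c]\neq0$, the lemma follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $f\in\mcI_k$ is not pseudo-Anosov. By (a) and isotopy extension, some $f^n$ with $n\geq1$ has a representative $F$ which is the identity on $\partial S$ and carries an essential curve $\gamma$ to itself. Let $\Sigma$ be the component of $S\setminus\gamma$ containing $*$. Since $F$ fixes $*$, we have $F(\Sigma)=\Sigma$.

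By the classification of surfaces, there is a standard system of curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$, representing a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$, for which one of the following holds.
\begin{itemize}
\item[(i)] $\gamma=\alpha_1$.
\item[(ii)] For some $1\leq j\leq g-1$, the curve $\gamma$ separates the $\alpha_i,\beta_i$ with $i\leq j$ from the remaining curves and from $\partial S$.
\end{itemize}
Let $C$ be the set of curves in the system that miss $\Sigma$. Thus $C=\{\alpha_1\}$ in case (i), and $C=\{\alpha_i,\beta_i: i\leq j\}$ in case (ii). Put
$$V:=\{v\in H:\langle[c],v\rangle=0\text{ for all }c\in C\}.$$
In case (i), $V$ is spanned by all the basis vectors except $b_1$. In case (ii), it is spanned by the $a_i,b_i$ with $i>j$. Each of these spanning vectors has the form $[x]$ for a loop $x$ in $\Sigma$ based at $*$. (For $a_1$ in case (i), use a parallel copy of $\alpha_1$.)

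For such a loop, $x$, $F(x)$ and $F^2(x)$ all lie in $\Sigma$, and so they miss every $c\in C$. Lemma \ref{lemma:twist} applied to $f^n$, together with (\ref{eq:power}), gives
$$n^r\langle[c],\Psi_k(f)[x]\rangle=0\qquad\text{for all }c\in C.$$
Therefore $\Psi_k(f)(V)\subseteq V$. The characteristic polynomial of the map induced on the free abelian group $H/V$ then divides $\chi(\Psi_k(f))$ in $\Z[t]$. Its degree is $1$ in case (i) and $2j\leq 2g-2$ in case (ii), contrary to the hypothesis.
\end{proof}

\section{The present proof vs.\ the original proof}\label{section:comparison}

\noindent Let $\Lambda\subset\Gamma$ be the image of $\pi_1(\Sigma,*)$. Both proofs have to control the values of $\Phi_{rk}$ on tensors coming from $\Lambda$. In \cite[Section 5]{Ma} this is done by computing the Lie algebra
$$M=\bigoplus_m(\Lambda\cap\Gamma_m)/(\Lambda\cap\Gamma_{m+1}).$$
One introduces a modified lower central series of $\Lambda$ and finds generators of its graded Lie algebra. One then shows that their images in $M$ are free, using the Shirshov--Witt theorem on subalgebras of free Lie algebras and a procedure taken from its proof. This identifies the modified series with $\Lambda\cap\Gamma_m$. Finally, one expands elements of $M$ as tensors and counts the letters in each monomial. The argument is carried out once for separating curves and once for nonseparating curves. Filtrations of this kind are studied for general subsurfaces in \cite{Ch}.

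Lemma \ref{lemma:twist} takes the place of all these steps, for both types of curve. It is enough to know that the twists about the curves of $C$ fix $\Lambda$ pointwise. After contracting, we only have to find their common fixed vectors in $H$, and these form $V$.

The original proof also uses the torsion-freeness of $\mcI_1$ and Ivanov's purity theorem to obtain a curve fixed by $f$ itself. Equation (\ref{eq:power}) makes both unnecessary.

\medskip
\noindent\textbf{Remark:} Malestein points out that his proof allows other contractions in place of $\Phi_{rk}$. The same is true here, since the only property of $\Phi_{rk}$ that we used is that it is a homomorphism commuting with $\Mod(S)$.

\end{document}
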